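\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\FF{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\partial_{\overline z}}
\newcommand{\dk}{\partial_{\overline k}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Lipschitz constant of a scattering transform]{On the Lipschitz constant of a two--dimensional scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering transform of the defocussing Davey--Stewartson system. Astala, Faraco and Rogers proved that it is locally Lipschitz from $H^{s,s}(\R^2)$ to $L^2(\R^2)$. Nachman, Regev and Tataru proved that it is Lipschitz on every ball of $L^2(\R^2)$, with a constant obtained by compactness. We show that the Lipschitz constant on the ball of radius $R$ is at most $1+CR^2\log(2+R)$, and that the power $R^2$ is sharp. In particular the transform is not globally Lipschitz. We also obtain polynomial stability and space--time bounds for the Davey--Stewartson flow.
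\end{abstract}

\maketitle

\section{Introduction}

Because the Fourier transform
$$
\widehat F(k)=\frac1{2\pi}\int_{\R^2}F(z)\,e^{-ik\cdot z}\,dz
$$
is linear, Plancherel's identity controls differences as well as norms: we have $\|\widehat F-\widehat G\|_2=\|F-G\|_2$, however large $F$ and $G$ may be. The scattering transform $\FF$ of Fokas and Ablowitz \cite{FA}, which linearises the defocussing Davey--Stewartson system, also preserves the $L^2$-norm. As it is nonlinear, the control of differences is a separate problem, namely that of estimating
$$
L(R)=\sup\Big\{\frac{\|\FF[q_2]-\FF[q_1]\|_2}{\|q_2-q_1\|_2}\ :\ q_1\ne q_2,\ \ \|q_1\|_2,\|q_2\|_2\le R\Big\}.
$$

The identity $\|\FF[q]\|_2=\|q\|_2$ goes back to Beals and Coifman \cite{BC} in the Schwartz class; see also Sung \cite{S}. Brown \cite{B} proved that $L(R)$ is finite when $R$ is small. For large potentials, Perry \cite{P} obtained local Lipschitz continuity in the weighted Sobolev space $H^{1,1}$, and Astala, Faraco and Rogers \cite{AFR} proved that
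\begin{equation}\label{afr}
\|\FF[q_2]-\FF[q_1]\|_2\le C(s,\|q_1\|_{H^{s,s}})\,C(s,\|q_2\|_{H^{s,s}})\,\|q_2-q_1\|_{H^{s,s}}
\end{equation}
for $0<s<1$. Brown, Ott and Perry \cite{BOP} strengthened the norm on the left. Nachman, Regev and Tataru \cite{NRT} then reached $s=0$, proving that $L(R)$ is finite for every $R$. Their proof rests on concentration compactness and provides no rate of growth.

Here we determine the rate up to logarithms. We will prove that
\begin{equation}\label{main}
c\,\frac{R^2}{(\log R)^5}\le L(R)\le C\,R^2\log R,\qquad R\ge2;
\end{equation}
see Theorems~\ref{upper} and~\ref{lower}. Thus \eqref{afr} holds with $s=0$ and a constant of essentially quadratic growth, and no smaller power is possible. The correct power of the logarithm is left open.

The scattering solutions can be exponentially large in terms of $\|q\|_2$, so we do not estimate them one at a time. The derivative of $\FF$ only involves products of a solution with a solution of the adjoint equation. As a function of the spectral variable, such a product is essentially the gradient of a Green's function, and this can be controlled with the maximum principle. From \cite{NRT} we use that $\FF$ is differentiable and symplectic, but none of the constants obtained there by compactness.

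The second section contains the definitions and the formula for the derivative. We prove the upper bound of \eqref{main} in the third section and the lower bound in the fourth. In the final section we obtain a polynomial constant in the pointwise estimate of \cite{NRT} and apply the results to the Davey--Stewartson system. Throughout, $C$ and $c$ denote positive absolute constants, and $M$ is the Hardy--Littlewood maximal operator.

\section{The scattering transform and its derivative}\label{setup}

We identify $\R^2$ with $\C$ and write
$$
e_k(z)=e^{i(\ol kz+k\ol z)/2},\qquad \db^{-1}[F](z)=\frac1\pi\int_{\R^2}\frac{F(\zeta)}{z-\zeta}\,d\zeta .
$$
We will repeatedly use the similarity principle of Bers and Vekua (see \cite{V} or \cite[Section 8.5]{AIM}). Suppose that $v$ is $C^1$ and $|\db v|\le f|v|$ in an open set $\Omega$, where $f\in L^1\cap L^\infty(\R^2)$. Then
\begin{equation}\label{sim}
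v=e^{\phi}H,\qquad \phi=\db^{-1}\big[\db v/v\big],
\end{equation}
with $H$ holomorphic in $\Omega$. Here the quotient is taken to be zero outside $\Omega$ and where $v=0$. The function $\phi$ vanishes at infinity and is H\"older continuous of every order less than one. Moreover
\begin{equation}\label{dist}
|\phi(z')-\phi(z)|\le d_f(z,z'):=\frac1\pi\int_{\R^2}\frac{|z-z'|\,|f(\zeta)|}{|\zeta-z|\,|\zeta-z'|}\,d\zeta .
\end{equation}

Let $q\in C_c^\infty(\R^2)$. With the normalisation of \cite{S,AFR}, the scattering solutions $u_j(z,k)$ are determined by
$$
\db u_1=e_{-k}q\,\ol{u_2},\qquad \db u_2=e_{-k}q\,\ol{u_1},\qquad \lim_{|z|\to\infty}(u_1,u_2)=(1,0).
$$
Equivalently, for each $\alpha\in\C$, the function $v_\alpha=\alpha u_1+\ol\alpha u_2$ solves
\begin{equation}\label{veq}
\db v_\alpha=e_{-k}q\,\ol{v_\alpha},\qquad \lim_{|z|\to\infty}v_\alpha=\alpha .
\end{equation}
Locally square integrable solutions of this equation are smooth by ellipticity, and \eqref{veq} has at most one solution by \eqref{sim} and Liouville's theorem. The real-linear operator $P_k[v]=\db^{-1}[e_{-k}q\ol v]$ maps $L^4$ to $L^4\cap C_0$, depends smoothly on $k$, and is compact on $L^4$. Hence $\mathrm I-P_k$ is invertible on $L^4$, and $v_\alpha=\alpha+(\mathrm I-P_k)^{-1}P_k[\alpha]$ is a smooth function of $k$ with values in the bounded continuous functions.

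For large $z$ we have $u_1=1+a(k)/z+O(|z|^{-2})$ and $u_2=b(k)/z+O(|z|^{-2})$, and the scattering transform is
$$
\FF[q](k)=\frac i2\,b(k)=\frac{i}{2\pi}\int_{\R^2}e_{-k}(z)\,q(z)\,\ol{u_1(z,k)}\,dz .
$$
When $|\alpha|=1$, we see from \eqref{sim} that
\begin{equation}\label{vexp}
v_\alpha=\alpha e^{\phi_\alpha},\qquad \phi_\alpha=\db^{-1}\big[\ol\alpha^2e_{-k}q\,e^{-2i\theta_\alpha}\big],\qquad \theta_\alpha=\Im\phi_\alpha .
\end{equation}
None of these functions vanish, so $|u_1|\ne|u_2|$ everywhere. By continuity, $\mu=u_2/u_1$ therefore satisfies $|\mu|<1$. Comparing the coefficients of $1/z$ in $2u_2=e^{\phi_1}-e^{\phi_i}$, we also find that
\begin{equation}\label{phase}
\FF[q](k)=\frac i{4\pi}\int_{\R^2}e_{-k}q\,\big(e^{-2i\theta_1}+e^{-2i\theta_i}\big)\,dz .
\end{equation}

We take the following facts from \cite{BC,S}; see also \cite[Section 2 and Remark~3.3]{AFR}. The function $\FF[q]$ belongs to $L^1\cap L^\infty$ and $\|\FF[q]\|_2=\|q\|_2$. For fixed $z$ we have $(u_1,u_2)\to(1,0)$ as $|k|\to\infty$, and the functions $\psi_j=e^{i\ol kz/2}u_j$ satisfy
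$$
\partial_k\psi_1=\ol{\FF[q]}\,\psi_2,\qquad \dk\psi_2=\FF[q]\,\psi_1 .
$$
Consequently $n_\gamma=\gamma\ol{u_1}+\ol\gamma e_ku_2$ solves
\begin{equation}\label{neq}
\dk n_\gamma=e_k\FF[q]\,\ol{n_\gamma},\qquad\lim_{|k|\to\infty}n_\gamma=\gamma .
\end{equation}
Directly from the definitions, the two families are related by
\begin{equation}\label{dual}
\Re\big(\ol\gamma\,e^{i\ol kz/2}v_\alpha\big)=\Re\big(\ol\alpha\,e^{-ik\ol z/2}n_\gamma\big),
\end{equation}
and
\begin{equation}\label{size}
|u_1|\le\max_{\alpha\in\{1,i\}}|v_\alpha|\le2|u_1|,\qquad |u_1|\le\max_{\gamma\in\{1,i\}}|n_\gamma|\le2|u_1| .
\end{equation}

A star will indicate that $(q,k)$ has been replaced by $(-\ol q,-k)$. For example $\db v^*_\beta=-e_k\ol q\,\ol{v^*_\beta}$, $\psi_j^*=e^{-i\ol kz/2}u_j^*$ and $n_\beta^*=\beta\ol{u_1^*}+\ol\beta e_{-k}u_2^*$. By \eqref{neq},
\begin{equation}\label{prod}
\big|\dk\big(n_\gamma(z',k)\,n^*_\beta(z,k)\big)\big|\le\rho(k)\,\big|n_\gamma(z',k)\,n^*_\beta(z,k)\big|,
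\end{equation}
where $\rho(k)=|\FF[q](k)|+|\FF[-\ol q](-k)|$. Plancherel's identity and \eqref{phase} give
\begin{equation}\label{rho}
\|\rho\|_2\le2\|q\|_2,\qquad\|\rho\|_\infty\le\|q\|_1 .
\end{equation}

The starred equation is the adjoint of \eqref{veq}, in the sense that
\begin{equation}\label{green}
\Re\db(vv^*_\beta)=\Re\big((\db v-e_{-k}q\ol v)\,v^*_\beta\big)
\end{equation}
for every locally integrable $v$. Suppose that $F=\db v-e_{-k}q\ol v$ is a compactly supported measure and that $v=\kappa/z+O(|z|^{-2})$ at infinity. Integrating \eqref{green} yields $\pi\Re(\kappa\beta)=\Re\int v^*_\beta F$ for all $\beta$, that is,
\begin{equation}\label{recip}
\pi\kappa=\int u_1^*F+\ol{\int u_2^*F}.
\end{equation}

The transform considered in \cite{NRT} is $\mathcal Sq(k)=2\ol{\FF[q](2\ol k)}$. In our notation, \cite[Theorem 1.2]{NRT} asserts in particular that $\FF$ extends to a $C^1$ map of $L^2(\R^2)$ whose real-linear derivative $d\FF_q$ is symplectic:
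\begin{equation}\label{symp}
\Im\int d\FF_q[h_1]\,\ol{d\FF_q[h_2]}\,dk=\Im\int h_1\ol{h_2}\,dz .
\end{equation}
Write $d\FF_q=A+B$, where $A[h]=\frac12(d\FF_q[h]-i\,d\FF_q[ih])$ is complex linear and $B$ is antilinear. Taking $h_1=ih$ and $h_2=h$ in \eqref{symp} gives the usual relation $\|A[h]\|_2^2=\|h\|_2^2+\|B[h]\|_2^2$. The operator norms on $L^2$ therefore satisfy
\begin{equation}\label{AB}
\|A\|\le\|d\FF_q\|\le1+2\|B\| .
\end{equation}

The kernels of $A$ and $B$ are known (see \cite{NRT}), and we recover them in our normalisation. Let $h\in C_c^\infty$, and let $v^t_\alpha$ be the solutions corresponding to $q+th$. Apply \eqref{recip} to $v=v_\alpha^t-v_\alpha$, for which $F=te_{-k}h\ol{v^t_\alpha}$, and compare the coefficients of $\ol\alpha$. Dividing by $t$ and letting $t\to0$, we obtain
\begin{equation}\label{kernels}
A[h](k)=\frac i{2\pi}\int_{\R^2}\ol{\psi_1}\,\psi_1^*\,h\,dz,\qquad
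B[h](k)=\frac i{2\pi}\int_{\R^2}\psi_2\,\ol{\psi_2^*}\,\ol h\,dz .
\end{equation}
Note that $|\psi_j\psi_j^*|=|u_ju_j^*|$.

\section{Lipschitz continuity with a polynomial constant}

By \eqref{AB} it will be enough to bound the Hilbert--Schmidt norm of $B$. Since $|u_2u_2^*|=|\mu\mu^*||u_1u_1^*|$, we estimate $\mu$ and $u_1u_1^*$ separately. In the lemmas of this section, $q\in C_c^\infty(\R^2)$ and $R=\|q\|_2>0$. We also write $w(\cdot,k)=\db^{-1}[e_{-k}q]$.

\begin{lem}\label{mu}
Let $2<p\le4$ and $|\alpha|=1$. Then, for every $k$,
\begin{equation}\label{phiw}
\|\phi_\alpha(\cdot,k)\|_p\le C(p-2)^{-1/2}(1+R)\,\|w(\cdot,k)\|_p .
\end{equation}
Moreover,
\begin{equation}\label{mu4}
\|\mu\|^2_{L^4(\R^2\times\R^2)}\le CR^2\log(2+R).
\end{equation}
\end{lem}

\begin{proof}
We use the Hardy--Littlewood--Sobolev inequality with the constant given in \cite[Theorem 4.3]{LL}. If $1\le\lambda<2$, $t,r>1$ and $\frac1t+\frac1r+\frac\lambda2=2$, then
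\begin{equation}\label{hls}
\big\||\cdot|^{-\lambda}*F\big\|_{r'}\le C\,\frac{(t')^{\lambda/2}+(r')^{\lambda/2}}{(2-\lambda)\,r}\,\|F\|_t .
\end{equation}

Let $g=\ol\alpha^2e^{-2i\theta_\alpha}$, so that $|g|=1$ and $\db\phi_\alpha=g\,\db w$. We have $|\db g|\le|\db\phi_\alpha|+|\partial_z\phi_\alpha|$. As the Beurling transform is an isometry of $L^2$, it follows that $\|\db g\|_2\le2R$. Now
$$
\phi_\alpha=wg-\db^{-1}[w\,\db g],
$$
since the difference of the two sides is entire and belongs to $L^p$. Thus \eqref{phiw} follows from H\"older's inequality and \eqref{hls} with $\lambda=1$, $t=\frac{2p}{p+2}$ and $r'=p$.

To estimate $w$ we argue as Lieb did for ambiguity functions \cite{L}. For fixed~$z$, the function $w(z,\cdot)$ is a multiple of the Fourier transform of $q/(z-\cdot)$. By the Hausdorff--Young inequality,
$$
\|w(z,\cdot)\|_p^{p'}\le C\big(|\cdot|^{-p'}*|q|^{p'}\big)(z).
$$
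We apply \eqref{hls} with $\lambda=p'$, $t=2/p'$ and $r'=p/p'=p-1$. Then $(2-\lambda)r=1$ and $t'=\frac{2(p-1)}{p-2}$, and so
$$
\|w\|_{L^p(\R^2\times\R^2)}\le C(p-2)^{-1/2}R .
$$
Finally, $\mu=\tanh\frac12(\phi_1-\phi_i)$ and $|\mu|<1$, which together imply that $|\mu|\le|\phi_1-\phi_i|$. Hence
$$
\iint|\mu|^4\,dz\,dk\le\iint|\mu|^p\,dz\,dk\le\Big(\frac{CR(1+R)}{p-2}\Big)^p .
$$
Taking $p=4$ when $R\le e$, and $p=2+2/\log R$ otherwise, we obtain \eqref{mu4}.
\end{proof}

The next lemma provides a primitive, in the $k$ variable, for products of solutions. Identities of this type underlie the Cauchy--Baker--Akhiezer kernels of soliton theory; see for example \cite[Section 5.2]{GS}. What matters for us is the bound on the primitive.

\begin{lem}\label{primitive}
Let $|\beta|=|\gamma|=1$ and $y=z'-z\ne0$. Then there is a smooth real-valued function $W$ of $k\in\C$ such that
\begin{equation}\label{dW}
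dW=\Im\Big(e^{-ik\ol y/2}\,n_\gamma(z',k)\,n_\beta^*(z,k)\,(dk_1+i\,dk_2)\Big)
\end{equation}
and
\begin{equation}\label{Wbound}
|W(k)|\le\frac2{|y|}\,\big|e^{-ik\ol y/2}\big|\,e^{d_q(z,z')} .
\end{equation}
\end{lem}

\begin{proof}
Let $m=\ol\beta e^{-i\ol kz/2}$. As $q/|\cdot-z|\in L^{4/3}$, we have $P_k[m/(\cdot-z)]\in L^4$, and we can define
$$
G(\zeta,k)=\frac m{\zeta-z}+G_0(\zeta,k),\qquad G_0=(\mathrm I-P_k)^{-1}P_k\Big[\frac m{\cdot-z}\Big].
$$
The map $k\mapsto G_0(\cdot,k)\in L^4$ is smooth. Since $G_0=P_k[G_0]+P_k[m/(\cdot-z)]$, so is $k\mapsto G(z',k)$. By construction,
$$
\partial_{\ol\zeta}G-e_{-k}q\,\ol G=\pi m\,\delta_z,
$$
and $G=\kappa/\zeta+O(|\zeta|^{-2})$ at infinity. By \eqref{recip},
\begin{equation}\label{kappa}
\ol\kappa=\ol{m\,u_1^*(z,k)}+m\,u_2^*(z,k)=e^{ik\ol z/2}\,n^*_\beta(z,k).
\end{equation}
We set $\Gamma(\zeta,k)=e^{i\ol k\zeta/2}G(\zeta,k)$ and $W(k)=2\Re\big(\ol\gamma\,\Gamma(z',k)\big)$.

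By \eqref{sim}, $G=e^\phi H$ with $H$ holomorphic in $\C\setminus\{z\}$ and vanishing at infinity. As $\phi$ is H\"older continuous and $G_0\in L^4$, the function $H-me^{-\phi(z)}/(\cdot-z)$ is square integrable near $z$. Its singularity is therefore removable, and by Liouville's theorem
$$
G(\zeta,k)=\frac m{\zeta-z}\,e^{\phi(\zeta)-\phi(z)} .
$$
Together with \eqref{dist}, this proves \eqref{Wbound}.

Let $D_\tau$ denote the real derivative with respect to $k$ in the direction $\tau\in\C$. The equation $\partial_{\ol\zeta}\Gamma-q\ol\Gamma=\pi\ol\beta\delta_z$ does not involve $k$, so $D_\tau\Gamma$ solves the homogeneous equation. We calculate that $D_\tau\Gamma=e^{i\ol k\zeta/2}V$, where
$$
V=\tfrac i2\ol\tau\,(m+\zeta G_0)+D_\tau G_0 .
$$
Thus $V$ is an $L^4_{\rm loc}$ solution of $\partial_{\ol\zeta}V=e_{-k}q\ol V$. The term $D_\tau G_0$ belongs to $L^4$ and is holomorphic near infinity, so it vanishes at infinity. Hence $V$ tends to $\alpha=\frac i2\ol\tau\kappa$, and by uniqueness $V=v_\alpha$. Using \eqref{dual} and then \eqref{kappa}, we conclude that
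$$
D_\tau W=2\Re\big(\ol\alpha\,e^{-ik\ol{z'}/2}n_\gamma(z',k)\big)=\Im\big(\tau\,e^{-ik\ol y/2}\,n_\gamma(z',k)\,n^*_\beta(z,k)\big),
$$
which is \eqref{dW}.
\end{proof}

To pass from $W$ to its gradient we use a Caccioppoli-type inequality.

\begin{lem}\label{cacc}
Let $D$ be a disc of radius $r$, and let $W$ be real-valued and smooth on the closure of the concentric disc $2D$. Suppose that $|W|\le\Lambda$ and $|\Delta W|\le f|\nabla W|$ there. Then
$$
\big\|\big(|\nabla W|-2\Lambda/r\big)_+\big\|_{L^2(D)}\le6\Lambda\,\|f\|_{L^2(2D)} .
$$
\end{lem}

\begin{proof}
Write $W=H+Z$, where $H$ is harmonic in $2D$ and $Z$ vanishes on the boundary, and let $\delta$ denote the distance to the boundary. By the maximum principle $|H|\le\Lambda$, so that $|Z|\le2\Lambda$ and $|\nabla H|\le2\Lambda/\delta$. Integrating by parts in $2D$,
$$
\|\nabla Z\|_2^2\le\int_{2D}|Z|\,f\,\big(|\nabla Z|+|\nabla H|\big)\le2\Lambda\|f\|_2\big(\|\nabla Z\|_2+\|Z/\delta\|_2\big).
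$$
By Hardy's inequality, $\|Z/\delta\|_2\le2\|\nabla Z\|_2$, and so $\|\nabla Z\|_2\le6\Lambda\|f\|_2$. It remains to note that $|\nabla W|\le2\Lambda/r+|\nabla Z|$ in $D$.
\end{proof}

We can now prove the key estimate.

\begin{lem}\label{key}
Let $C_0=8e^4$. Then, for every $z$,
$$
\big\|\big(|u_1u_1^*|(z,\cdot)-C_0\big)_+\big\|_2\le CR\log(2+R)\,Mq(z).
$$
\end{lem}

\begin{proof}
We first find a point $z'\neq z$ such that
\begin{equation}\label{zprime}
d_q(z,z')\le1\qquad\text{and}\qquad|z'-z|^{-1}\le C\log(2+R)\,Mq(z).
\end{equation}
The mean of $|\zeta-z'|^{-1}$ over the annulus $\varepsilon\le|z'-z|\le2\varepsilon$ is at most $C(\varepsilon+|\zeta-z|)^{-1}$. For any $N\ge2$, the mean of $d_q(z,z')$ is therefore at most
$$
C\varepsilon\int_{\R^2}\frac{|q(\zeta)|\,d\zeta}{|\zeta-z|(\varepsilon+|\zeta-z|)}\le C_1\,\varepsilon\,Mq(z)\log N+C_1\frac RN .
$$
Here we decomposed dyadically when $|\zeta-z|\le N\varepsilon$, and used the Cauchy--Schwarz inequality on the remainder. Choosing $N=2+2C_1R$ and $\varepsilon^{-1}=2C_1Mq(z)\log N$, the mean is at most one, and \eqref{zprime} follows.

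By \eqref{vexp} and \eqref{dist}, we have $|v_\alpha(z,k)|\le e|v_\alpha(z',k)|$ for all $k$. Thus, by \eqref{size},
\begin{equation}\label{reduce}
|u_1u_1^*|(z,k)\le2e\max_{\beta,\gamma\in\{1,i\}}\big|n_\gamma(z',k)\,n^*_\beta(z,k)\big| .
\end{equation}
Fix $\beta$ and $\gamma$, write $g(k)=n_\gamma(z',k)n^*_\beta(z,k)$, and let $W$ be given by Lemma~\ref{primitive}. Then $2\partial_kW=-ie^{-ik\ol y/2}g$. As the exponential is holomorphic in $k$, it follows from \eqref{prod} that
$$
|\nabla W|=|e^{-ik\ol y/2}g|\qquad\text{and}\qquad|\Delta W|\le2\rho\,|\nabla W| .
$$

Let $D$ be any disc of radius $r=|y|^{-1}$, with centre $k_0$ say, and let $\widetilde W=W/|e^{-ik_0\ol y/2}|$. On $2D$ we have $e^{-1}\le|e^{-i(k-k_0)\ol y/2}|\le e$. Thus $|g|\le e|\nabla\widetilde W|$ there, and $|\widetilde W|\le2e^2r$ by \eqref{Wbound} and \eqref{zprime}. Lemma~\ref{cacc} then yields
$$
\int_D\big(|g|-4e^3\big)_+^2\,dk\le\frac C{|y|^2}\int_{2D}\rho^2\,dk .
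$$
We cover the plane by such discs, in such a way that their doubles have bounded overlap. Summing, and using \eqref{rho}, we obtain $\|(|g|-4e^3)_+\|_2\le CR/|y|$. The result now follows from \eqref{zprime} and \eqref{reduce}.
\end{proof}

\begin{thm}\label{upper}
Let $q_1,q_2\in L^2(\R^2)$ with $\|q_1\|_2,\|q_2\|_2\le R$. Then
$$
\big\|\FF[q_2]-\FF[q_1]\big\|_2\le\big(1+CR^2\log(2+R)\big)\,\|q_2-q_1\|_2 .
$$
\end{thm}

\begin{proof}
Let $q\in C_c^\infty$ with $\|q\|_2\le R$. Since $|\mu\mu^*|<1$,
$$
|u_2u_2^*|=|\mu\mu^*|\,|u_1u_1^*|\le C_0|\mu\mu^*|+\big(|u_1u_1^*|-C_0\big)_+ .
$$
For the first term we use the Cauchy--Schwarz inequality and \eqref{mu4}, applied to $q$ and to $-\ol q$. For the second we use Lemma~\ref{key} and the $L^2$-boundedness of $M$. By \eqref{kernels}, this gives
$$
\|B\|\le\frac1{2\pi}\|u_2u_2^*\|_{L^2(\R^2\times\R^2)}\le CR^2\log(2+R),
$$
and so $\|d\FF_q\|\le1+CR^2\log(2+R)$ by \eqref{AB}. Integrating along the segment from $q_1$ to $q_2$ proves the theorem when $q_1,q_2\in C_c^\infty$. The general case follows by density and the continuity of $\FF$.
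\end{proof}

\section{Sharpness of the exponent}

Our example comes from a smoothed version of the checkerboard conductivity, whose solutions were shown by Kellogg \cite{K} to have arbitrarily small H\"older exponents. We will see that a piece of the operator $A$ has large Hilbert--Schmidt norm and, up to a negligible error, small rank.

Let $T$ be sufficiently large, let $\ell=\log T$, and write $z=z_1+iz_2=e^{t+i\vartheta}$. Fix a smooth, even, $\pi$-periodic function $\omega$, equal to $1$ on $[-\frac\pi8,\frac\pi8]$ and to $-1$ on $[\frac\pi4,\frac{3\pi}4]$. Let $\xi:\R\to[0,1]$ be smooth, supported in $[-3T-1,0]$ and equal to $1$ on $[-3T,-1]$, with $|\xi'|\le2$. We define
$$
\sigma(z)=T^{\,\xi(t)\omega(\vartheta)},\qquad q=-\tfrac12\,\db\log\sigma .
$$
Then $q$ is smooth and supported in $e^{-3T-1}\le|z|\le1$, and $|q(z)|\le C\ell/|z|$. It follows that
\begin{equation}\label{qsize}
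\|q\|_1\le C\ell,\qquad\|q\|_2^2\le C\ell^2T,\qquad\sup_z\frac1\pi\int\frac{|q(\zeta)|}{|z-\zeta|}\,d\zeta\le K,
\end{equation}
where $K$ is a fixed multiple of $\ell T$. We will work with the discs
$$
X=\{z:|z|<e^{-2T}\},\qquad Y=\{k:|k|<e^T\}.
$$
Note that, by the Cauchy--Schwarz inequality, a real function $U$ whose oscillation is at least $\delta$ on every circle $|z|=r$, with $r_0<r<e^Tr_0$, satisfies
\begin{equation}\label{osc}
\int_{r_0<|z|<e^Tr_0}|\nabla U|^2\ge\frac{\delta^2T}{2\pi}.
\end{equation}

\begin{lem}\label{zero}
We have $\displaystyle\int_X|u_1u_1^*|^2(z,0)\,dz\ge cT$.
\end{lem}

\begin{proof}
At $k=0$, uniqueness for \eqref{veq} shows that $v_1=\sigma^{-1/2}$ and $v_i=i\sigma^{1/2}$. Let $g=v_1v_i^*$, so that $v_iv_i^*=i\sigma g$. By \eqref{green}, the forms
$$
\Im\big(g\,(dz_1+i\,dz_2)\big)\qquad\text{and}\qquad\Re\big(\sigma g\,(dz_1+i\,dz_2)\big)
$$
are closed in the plane. Writing the first as $dU$, the second is $\sigma(\partial_2U\,dz_1-\partial_1U\,dz_2)$. Thus
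$$
\operatorname{div}(\sigma\nabla U)=0,\qquad|\nabla U|=|g|\le4|u_1u_1^*|(\cdot,0).
$$
For $|z|>1$ we have $\sigma=1$, and $g$ is holomorphic with limit $i$ at infinity. Its coefficient of $1/z$ vanishes because both forms are exact. We may therefore normalise so that $U=z_1+O(|z|^{-1})$.

As $\sigma$ is even in $z_1$, the maximum principle shows that $U$ is odd in $z_1$, and then that $U>0$ when $z_1>0$. Comparing with the harmonic function $(|z|-|z|^{-1})\cos\vartheta$ in $\{|z|>1,\ z_1>0\}$, we also see that $U\ge1$ when $t=1$ and $|\vartheta|\le\frac\pi8$.

We propagate this inwards with Moser's logarithmic estimate \cite{M}. If $\eta$ is smooth and compactly supported in $\{z_1>0\}$, then testing the equation against $\eta^2/U$ gives
\begin{equation}\label{log}
\int\sigma\eta^2|\nabla\log U|^2\le4\int\sigma|\nabla\eta|^2 .
\end{equation}
By conformal invariance we can calculate both sides in the variables $(t,\vartheta)$. Take $\eta=\eta_1(t)\eta_2(\vartheta)$, where $0\le\eta_j\le1$ and $|\eta_j'|\le C$. We require $\eta_1$ to equal $1$ on $[-3T-1,1]$ and vanish outside $[-3T-2,2]$, and $\eta_2$ to equal $1$ on $[-\frac\pi4,\frac\pi4]$ and vanish outside $[-\frac\pi3,\frac\pi3]$. Where $\eta_1'\ne0$ we have $\sigma=1$, and where $\eta_2'\ne0$ we have $\sigma=T^{-\xi(t)}$. Since
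\begin{equation}\label{resist}
\int_{-3T-2}^2T^{-\xi(t)}\,dt\le8,
\end{equation}
the right-hand side of \eqref{log} is bounded independently of $T$.

Let $J(t)$ be the mean of $\log U$ over $|\vartheta|\le\frac\pi8$. In this sector $\sigma=T^{\xi(t)}$, so \eqref{log} implies that $\int_{-3T}^1T^{\xi}|J'|^2\,dt\le C$. By \eqref{resist} and the Cauchy--Schwarz inequality, $J(t)\ge J(1)-C\ge-C$ for $-3T\le t\le1$. On each of the corresponding circles, then, $U$ exceeds an absolute constant $c$ at some point, while it vanishes where $z_1=0$. We conclude by \eqref{osc} with $r_0=e^{-3T}$.
\end{proof}

The maximum principle in the $k$ variable allows us to spread this over $T$ further scales.

\begin{lem}\label{spread}
For every $z$, we have
$$
\int_Y|u_1u_1^*|^2(z,k)\,dk\ge c\,T\ell^{-4}\,|u_1u_1^*|^2(z,0).
$$
\end{lem}

\begin{proof}
By \eqref{size} we can choose $\beta,\gamma\in\{1,i\}$ so that $g(k)=n_\gamma(z,k)n^*_\beta(z,k)$ satisfies $|g(0)|\ge|u_1u_1^*|(z,0)$. Letting $z'\to z$ in \eqref{dW}, we see that the form $\Im(g\,(dk_1+i\,dk_2))$ is a locally uniform limit of closed forms. It is therefore equal to $dW$ for some smooth real $W$, and $|\nabla W|=|g|\le4|u_1u_1^*|(z,\cdot)$.

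By \eqref{neq}, \eqref{prod} and \eqref{sim}, we have $g=\beta\gamma e^\Phi$ with $|\Phi(k)-\Phi(0)|\le d_\rho(0,k)$. Splitting the integral that defines $d_\rho$ at radius $T$, and using \eqref{rho} and \eqref{qsize}, we obtain
$$
d_\rho(0,k)\le C|k|\Big(\|\rho\|_\infty\log\frac T{|k|}+\frac{\|\rho\|_2}T\Big)\le C\ell\,|k|\log\frac T{|k|},\qquad0<|k|\le1 .
$$
If $\varepsilon$ is a sufficiently small absolute multiple of $\ell^{-2}$, it follows that $|g(k)-g(0)|\le\frac12|g(0)|$ for $|k|\le\varepsilon$. Integrating from the origin in the direction of $\nabla W(0)$, we find that the oscillation of $W$ over $|k|\le\varepsilon$ is at least $\frac\varepsilon2|g(0)|$.

As $g$ never vanishes, $W$ has no critical points, and its extreme values over any closed disc are attained on the boundary. Its oscillation on every circle $|k|=r\ge1$ is thus at least $\frac\varepsilon2|g(0)|$, and we conclude by \eqref{osc} with $r_0=1$.
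\end{proof}

\begin{lem}\label{rank}
The operator $1_YA1_X$ can be written as $A_0+A_1$, where $A_0$ has rank at most $C\ell^2$ and $\|A_1\|_{\HS}\le Ce^{-T}$.
\end{lem}

\begin{proof}
Let $\Omega=\{|z|<e^{-T}\}$, with normalised area measure, and let $\mathcal H$ be the real Hilbert space of solutions $\Psi\in L^2(\Omega)$ of $\db\Psi=q\ol\Psi$. These are smooth, and holomorphic for $|z|<e^{-3T-1}$. Let $N=\lceil8K/T\rceil\le C\ell$, and let $\mathcal H_0$ consist of the solutions which are $O(|z|^N)$ at the origin. This is a closed subspace of real codimension at most $2N$.

If $\Psi\in\mathcal H_0$, then \eqref{sim} and \eqref{qsize} give $\Psi=e^\phi H$, where $|\phi|\le K$ and $H(z)=\sum_{j\ge N}c_j(e^Tz)^j$. By orthogonality, $|c_j|\le\sqrt{j+1}\,e^K\|\Psi\|_{\mathcal H}$. Therefore
\begin{equation}\label{small}
\sup_X|\Psi|\le e^{2K}\|\Psi\|_{\mathcal H}\sum_{j\ge N}\sqrt{j+1}\,e^{-jT}\le Ce^{-2K}\|\Psi\|_{\mathcal H},
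\end{equation}
as the sum is at most $Ce^{-NT/2}\le Ce^{-4K}$.

For $k\in Y$ and $\alpha\in\{1,i\}$, the function $\Psi_\alpha=e^{i\ol kz/2}v_\alpha$ belongs to $\mathcal H$, and by \eqref{vexp} it is bounded by $2e^K$ on $\Omega$. By \eqref{small}, its orthogonal projection onto $\mathcal H_0$ is bounded by $Ce^{-K}$ on $X$. Since $\psi_1=\frac12(\Psi_1-i\Psi_i)$, we can write
$$
\psi_1=\chi+O(e^{-K}),\qquad|\psi_1|\le2e^K\qquad\text{on }X\times Y,
$$
where $\chi(\cdot,k)$ depends continuously on $k$ and lies in the complex span of $\mathcal H_0^\perp$. This space does not depend on $k$ and has dimension at most $2N$. The same argument applies to $\psi_1^*$, so that
$$
\ol{\psi_1}\,\psi_1^*=\ol\chi\,\chi^*+O(1)\qquad\text{on }X\times Y .
$$
In \eqref{kernels}, the first term contributes an operator of rank at most $4N^2$. The second contributes an operator of Hilbert--Schmidt norm at most $C|X\times Y|^{1/2}\le Ce^{-T}$.
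\end{proof}

\begin{thm}\label{lower}
For every $R\ge2$ there are distinct $q_1,q_2\in L^2(\R^2)$, with $\|q_1\|_2,\|q_2\|_2\le R$, such that
$$
\big\|\FF[q_2]-\FF[q_1]\big\|_2\ge c\,\frac{R^2}{(\log R)^5}\,\|q_2-q_1\|_2 .
$$
\end{thm}

\begin{proof}
By \eqref{kernels} and Lemmas~\ref{zero} and~\ref{spread}, we have $\|1_YA1_X\|_{\HS}\ge cT\ell^{-2}$. Using \eqref{AB} and Lemma~\ref{rank}, it follows that, for large $T$,
$$
\|d\FF_q\|\ge\|A_0\|-\|A_1\|\ge\frac{\|A_0\|_{\HS}}{(\operatorname{rank}A_0)^{1/2}}-Ce^{-T}\ge cT\ell^{-3}.
$$
Given a large $R$, let $T$ be a small absolute multiple of $R^2/(\log R)^2$, so that $\|q\|_2\le R/2$ by \eqref{qsize}. We then take $q_1=q$ and $q_2=q+th$, where $h$ nearly attains the norm of $d\FF_q$ and $t>0$ is small. For the remaining bounded range of $R$, it is enough to take $q_1=0$ and use Plancherel's identity.
\end{proof}

\section{Pointwise bounds and the Davey--Stewartson system}

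Nachman, Regev and Tataru also proved that $|\FF[q]|\le C(\|q\|_2)M\widehat q$, again with an unspecified function of $\|q\|_2$. One of their ingredients is the linear estimate \cite[Corollary 2.2]{NRT}
\begin{equation}\label{nrt}
\|w(\cdot,k)\|_4^2\le C\|q\|_2\,M\widehat q(k),
\end{equation}
whose constant is absolute. Combined with \eqref{phase} and \eqref{phiw}, it gives a polynomial bound.

\begin{thm}\label{point}
Let $q\in L^2(\R^2)$ and $R=\|q\|_2$. Then, almost everywhere,
$$
\big|\FF[q]-i\widehat q\,\big|\le CR^2(1+R)^2\,M\widehat q .
$$
\end{thm}

\begin{proof}
As $\FF$ and $M$ are continuous on $L^2$, we may suppose that $q\in C_c^\infty$. Fix $k$ and let $\Theta=\|\theta_1\|_4+\|\theta_i\|_4$, so that $\Theta\le C(1+R)\|w\|_4$ by \eqref{phiw}. From \eqref{phase} and the inequality $|e^{-2i\theta}-1+2i\theta|\le2\theta^2$, we have
$$
\big|\FF[q](k)-i\widehat q(k)\big|\le CR\,\Theta^2+C\Big|\int_{\R^2}e_{-k}q\,(\theta_1+\theta_i)\,dz\Big| .
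$$
By \eqref{vexp}, $\phi_1+\phi_i=\db^{-1}[e_{-k}q(e^{-2i\theta_1}-e^{-2i\theta_i})]$. H\"older's inequality and the boundedness of the Beurling transform on $L^{4/3}$ then give $\|\nabla(\theta_1+\theta_i)\|_{4/3}\le CR\,\Theta$. We write $e_{-k}q=\db w$ and integrate by parts; there is no boundary term, as $w$ and $\theta_\alpha$ are $O(|z|^{-1})$. This yields
$$
\big|\FF[q](k)-i\widehat q(k)\big|\le CR\,\Theta\big(\Theta+\|w\|_4\big)\le CR(1+R)^2\|w\|_4^2,
$$
and the result follows from \eqref{nrt}.
\end{proof}

\begin{rem}
The global solution of the defocussing Davey--Stewartson system with datum $q(0)\in L^2$, constructed in \cite[Theorem 1.4]{NRT}, is given by
$$
q(t)=\mathcal S\big[e^{2it(k^2+\ol k^2)}\mathcal Sq(0)\big].
$$
Applying Theorem~\ref{upper} twice, we see that two solutions with $L^2$-norms at most $R$ satisfy
$$
\sup_{t\in\R}\|q_2(t)-q_1(t)\|_2\le\big(1+CR^2\log(2+R)\big)^2\,\|q_2(0)-q_1(0)\|_2 .
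$$
By Theorem~\ref{point}, $|q(t)|$ is bounded by $C(1+R)^4$ times the maximal function of a solution to the linear nonelliptic Schr\"odinger equation with the same $L^2$-norm. As in \cite{NRT}, the Strichartz estimate then transfers to the nonlinear flow, now in the form
$$
\|q\|_{L^4(\R\times\R^2)}\le CR(1+R)^4 .
$$
We do not claim that the exponents in this section are sharp.
\end{rem}

\end{document}
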